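\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ed}{\operatorname{Ed}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of the Polynomiality of the Verschiebung Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius pullback acts as a rational map on the moduli of rank 2 bundles with trivial determinant on a general curve in characteristic $p>2$.
Starting from a combinatorial formula of Kondo--Wakabayashi, Zhang proved that the degree of this map is an explicit polynomial in $p$.
We give a shorter proof from the same starting point, using a sign rule for the sides of a triangle and a count of squares on a chessboard.
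\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Fix a smooth projective curve $X$ of genus $g\geq 2$ over an algebraically closed field of characteristic $p>2$, and let $X'$ be its Frobenius twist.
Write $M_2(\cdot)$ for the moduli space of stable bundles of rank 2 with trivial determinant.
The \textit{generalized Verschiebung} is the rational map $V:M_2(X')\dashrightarrow M_2(X)$ given by pullback along the relative Frobenius.
It is generically finite \cite[Theorem A.6]{Oss}.

For general $X$ of genus 2, Osserman \cite{Oss} and Lange--Pauly \cite{LanPa} found that $\deg(V)=(p^3+2p)/3$.
Kondo--Wakabayashi \cite{KW} turned the computation in any genus into a counting problem on a graph, and deduced that the answer is a quasi-polynomial in $p$.
Zhang then solved the counting problem.
Our aim is to give a simpler proof of Zhang's result \cite[Theorem 1]{Zhang}.

\begin{theorem}[Polynomiality]\label{thm: poly}
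If $X$ is general, then $\deg(V)=p^{g-1}R_g(p^2)$, where
\[
R_g(t)=1-\frac1{2^g}+\frac1{2^g}\sum_{r=0}^{g-1}
\frac{(-1)^{r-1}2^{4r}B_{2r}}{(2r)!}\left[z^{-2r}\right]\csc^{2g-2}(z)\,t^r\ \in\mathbb{Q}[t].
\]
Here the $B_{2r}$ are the Bernoulli numbers, and $[z^{-2r}]$ extracts a Laurent coefficient at $z=0$.
\end{theorem}

We use one result from the literature, which is also the starting point of \cite{Zhang}.
It is the formula of Kondo--Wakabayashi \cite[Theorem 5.3]{KW}: for general $X$, and any finite connected trivalent graph $G$ with first Betti number $g$,
\begin{equation}\label{eq: KW}
\deg(V)=\frac{|\Ed_{p,2,G}|}{|\Ed_{p,1,G}|}.
\end{equation}
The sets of edge-numberings $\Ed_{P,N,G}$ are described in Definition \ref{def: Ed}.
The denominator in \eqref{eq: KW} cancels because of the next statement, which for odd $P$ is \cite[Theorem 2]{Zhang}.
Our proof does not involve the parity of $P$.

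\begin{theorem}[Level-reduction]\label{thm: level}
For all integers $P\geq 2$ and $N\geq 1$, and every finite trivalent graph $G$, there is a bijection, defined edge by edge,
\[
\Ed_{P,N,G}\cong \Ed_{P,1,G}\times \Ed_{2P,1,G}^{N-1}.
\]
\end{theorem}

\subsubsection*{Combinatorial background}

The elements of $\Ed_{P,1,G}$ are the lattice points in a dilate of the polytope of Liu--Osserman \cite{LO}.
For odd $P$, their number is given by a trigonometric formula of Wakabayashi \cite{Wak}.
For even $P$, Fernandes--de Pina--Ram\'irez Alfons\'in--Robins \cite{FdPAR} proved that the number is a polynomial in $P$, and an explicit formula is given in \cite{Zhang}.

\subsubsection*{Comparison with the earlier proof}

We keep Zhang's plan of reducing the level and then taking the trace of a transfer matrix.
The odd coordinates $2a+1$, the bijection in Theorem \ref{thm: level}, and the graph and matrix of \S\ref{sec: poly} all come from \cite{Zhang}.
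Most of the work in that paper lies in two lemmas, and our contribution is to replace each of them by an elementary observation.

The local factorization \cite[Lemma 7]{Zhang} is proved there with a table of parity patterns and separate estimates for the map and its inverse.
We observe instead that, for the sides $y_1,y_2,y_3$ of a triangle, the sum $\pm y_1\pm y_2\pm y_3$ has the sign of the majority of its terms.
So the triangle may be taken equilateral, and then the claim is a rescaling (Lemma \ref{lm: majority}).

The transfer matrix is diagonalized there by first proving a Verlinde formula for the vertex condition \cite[Lemma 10]{Zhang}.
We read off its entries from a chessboard instead (Lemma \ref{lm: chess}).
Apart from a term of rank one, they form the classical Green's function of a path (cf.\ \cite{CY}), whose eigenvalues are immediate.

The last step, from cosecants to Bernoulli numbers, is a known identity \cite[Theorem 1]{Zagier}.
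We include its standard proof by residues (cf.\ \cite{Szenes}).

\subsubsection*{Outline}
Theorem \ref{thm: level} is the subject of \S\ref{sec: level}, and Theorem \ref{thm: poly} that of \S\ref{sec: poly}.

\section{Proof of Theorem \ref{thm: level}}\label{sec: level}

\subsection{The set ${}^\dagger C_N(P)$}\;

We take the definitions from \cite[\S5.1]{KW}, as presented in \cite[\S2]{Zhang}.
Call $a\in\mathbb{Z}_{\geq0}^3$ \textit{$q$-admissible} if
\[
a_1+a_2+a_3\leq q-2\quad\text{and}\quad |a_2-a_3|\leq a_1\leq a_2+a_3.
\]
The set ${}^\dagger C_N(P)$ consists of the $P^N$-admissible triples $a$ with the following property.
For each $q=P^M$ with $1\leq M<N$, some $q$-admissible triple has $i$-th entry $r_i$ or $q-1-r_i$ for $i=1,2,3$, where $r_i$ is the remainder of $a_i$ modulo $q$.

From now on we record each integer $a_i$ by the odd integer $x_i=2a_i+1$.
Let
\[
\Delta_q=\{x\in\mathbb{R}^3:\ x_1+x_2+x_3<2q,\quad |x_2-x_3|<x_1<x_2+x_3\}
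\]
be the set of side lengths of nondegenerate triangles of perimeter less than $2q$.
It is symmetric in the three coordinates and is contained in $(0,q)^3$.
An integer triple $a$ is $q$-admissible exactly when $x\in\Delta_q$.

The two choices $r_i$ and $q-1-r_i$ become the remainders of $x_i$ and $-x_i$ modulo $2q$.
These add up to $2q$, so only the smaller can be less than $q$.
The smaller one is the distance from $x_i$ to $2q\mathbb{Z}$, which we denote by $\|x_i\|_q$.
With $\|\cdot\|_q$ applied to each coordinate, ${}^\dagger C_N(P)$ is therefore the set of odd triples $x$ such that
\begin{equation}\label{eq: C}
x\in\Delta_{P^N}\qquad\text{and}\qquad \|x\|_{P^M}\in\Delta_{P^M}\quad(1\leq M<N).
\end{equation}

\begin{lemma}[The majority lemma]\label{lm: majority}
Let $P,q$ be positive integers, and let $k\in\mathbb{Z}^3$, $\varepsilon\in\{\pm1\}^3$ and $y\in\Delta_q$. Then
\[
(2qk_i+\varepsilon_iy_i)_{i=1,2,3}\in\Delta_{Pq}
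\quad\Longleftrightarrow\quad
(4k_i+\varepsilon_i)_{i=1,2,3}\in\Delta_{2P}.
\]
\end{lemma}

\begin{proof}
The left side consists of four inequalities of the form
\[
2qn+(\pm y_1\pm y_2\pm y_3)>0,
\]
where the integer $n$ and the signs do not depend on $y$.
Since $y\in\Delta_q$, the bracket has absolute value less than $2q$, and it is positive exactly when at least two of its signs are $+$.
Hence the truth of the left side does not depend on the choice of $y\in\Delta_q$.
Take $y=(q/2,q/2,q/2)$ and divide by $q/2$ to get the right side.
\end{proof}

\subsection{The set $\Ed_{P,N,G}$}\;

Graphs may have multiple edges and loops, and a loop counts twice at its vertex.

\begin{definition}\label{def: Ed}
For a finite trivalent graph $G$, an element of $\Ed_{P,N,G}$ is a numbering of the edges of $G$ in which the three numbers meeting at any vertex form an element of ${}^\dagger C_N(P)$.
\end{definition}

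\begin{proof}[Proof of Theorem \ref{thm: level}]
Let $N\geq2$ and $q=P^{N-1}$.
An odd integer $x$ with $\|x\|_q<q$, and an arbitrary odd integer $u$, have unique expressions
\[
x=2qk+\varepsilon y,\qquad u=4k+\varepsilon
\qquad(k\in\mathbb{Z},\ \ \varepsilon=\pm1,\ \ y\text{ odd},\ \ 0<y<q).
\]
Matching $k$ and $\varepsilon$ gives a bijection $x\leftrightarrow(y,u)$, which we apply on every edge.

Now let $x,y,u$ denote the triples at a vertex.
We have $\|x\|_q=y$, and $\|x\|_{P^M}=\|y\|_{P^M}$ for $M<N$.
So the conditions in \eqref{eq: C} indexed by $M$ say exactly that $y\in{}^\dagger C_{N-1}(P)$.
When they hold, $y\in\Delta_q$, and by Lemma \ref{lm: majority} the remaining condition $x\in\Delta_{Pq}$ says exactly that $u\in{}^\dagger C_1(2P)$.
Thus $\Ed_{P,N,G}\cong\Ed_{P,N-1,G}\times\Ed_{2P,1,G}$, and induction on $N$ finishes the proof.
\end{proof}

\section{Polynomiality}\label{sec: poly}

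Let $G$ be the cycle of length $2g-2$ with every second edge doubled.
It is connected and trivalent, with first Betti number $g$.
In odd coordinates, the numberings in $\Ed_{2p,1,G}$ take values in $I=\{1,3,\ldots,2p-1\}$.
For $u,v\in I$, let
\[
T_{uv}=|\{(x,y)\in I^2:\ (u,x,y)\in\Delta_{2p}\text{ and }(v,x,y)\in\Delta_{2p}\}|.
\]
This counts the numberings of a doubled edge lying between single edges numbered $u$ and $v$.
We use \eqref{eq: KW} and Theorem \ref{thm: level}, and then sum over the numbers on the $g-1$ single edges:
\begin{equation}\label{eq: trace}
\deg(V)=|\Ed_{2p,1,G}|=\sum_{u_1,\ldots,u_{g-1}\in I}T_{u_1u_2}\cdots T_{u_{g-1}u_1}=\Tr(T^{g-1}).
\end{equation}

\begin{lemma}[The chessboard lemma]\label{lm: chess}
Put $\theta_j=\frac{\pi j}{2p}$. For $u,v\in I$, put
\[
K_{uv}=\min(u,v)\,\bigl(2p-\max(u,v)\bigr),\qquad \chi_u=(-1)^{(u-1)/2}.
\]
\begin{enumerate}
\item[(a)] We have $2T=K+\chi\chi^t$.
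\item[(b)] The eigenvalues of $T$ are $\frac p2\csc^2\theta_j$ for $1\leq j\leq p-1$, together with $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may assume $u\leq v$.
The conditions on the odd integers $x,y$ are then $|x-y|<u$ and $v<x+y<4p-v$.
Writing $(x,y)=(s+d,s-d)$, we must count the integer points with
\[
|d|\leq\frac{u-1}2,\qquad \frac{v+1}2\leq s\leq 2p-\frac{v+1}2,\qquad s+d\text{ odd}.
\]
These are the squares of one color on a $u\times(2p-v)$ chessboard.
Both sides of the board are odd, so there are $\frac12\bigl(u(2p-v)\pm1\bigr)$ such squares, with the sign $+$ exactly when the corners have that color.
One corner has $s+d=(u+v)/2$, which is odd exactly when $u\equiv v\pmod 4$.
So the sign is $\chi_u\chi_v$.

(b) Let $L$ be the second difference operator on $\mathbb{R}^I$ given by
\[
(Lf)(u)=2f(u)-f(u-2)-f(u+2),
\]
with the boundary convention $f(-1)=-f(1)$ and $f(2p+1)=-f(2p-1)$.
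Its matrix is symmetric.
As a function of real $u$, the expression $K_{uv}$ is affine on each side of $v$ and vanishes at $0$ and $2p$, so it obeys the boundary convention.
Its slope drops by $2p$ at $u=v$, and the step size is $2$.
Hence $LK=4p\cdot\mathrm{Id}$.

For $1\leq j\leq p$, the nonzero vector $f_j(u)=\sin(u\theta_j)$ also obeys the boundary convention, and
\[
Lf_j=(2-2\cos2\theta_j)f_j=4\sin^2(\theta_j)f_j.
\]
These $p$ eigenvalues are distinct, so the $f_j$ form an orthogonal basis, and $Kf_j=p\csc^2(\theta_j)f_j$.
Since $f_p=\chi$, the matrix $\chi\chi^t$ kills $f_1,\ldots,f_{p-1}$ and multiplies $f_p$ by $p$.
Now (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: poly}]
Let $S=\sum_{j=1}^{2p-1}\csc^{2g-2}\theta_j=1+2\sum_{j=1}^{p-1}\csc^{2g-2}\theta_j$.
By \eqref{eq: trace} and Lemma \ref{lm: chess},
\begin{equation}\label{eq: S}
\deg(V)=p^{g-1}+\Bigl(\frac p2\Bigr)^{g-1}\frac{S-1}2
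=p^{g-1}\Bigl(1-\frac1{2^g}+\frac S{2^g}\Bigr).
\end{equation}
The function $2p\cot(2pz)\csc^{2g-2}(z)$ has period $\pi$ and tends uniformly to $0$ as $|\operatorname{Im}z|\to\infty$, so its residues modulo $\pi$ add up to $0$.
The poles $\theta_1,\ldots,\theta_{2p-1}$ contribute $S$, and the only other pole is $0$.
We compute the residue at $0$ from the expansion
\[
2p\cot(2pz)=\sum_{r\geq0}\frac{(-1)^r2^{4r}B_{2r}}{(2r)!}\,p^{2r}z^{2r-1},
\]
and find
\[
S=\sum_{r=0}^{g-1}\frac{(-1)^{r-1}2^{4r}B_{2r}}{(2r)!}\left[z^{-2r}\right]\csc^{2g-2}(z)\,p^{2r}.
\]
With this value of $S$, the right side of \eqref{eq: S} is $p^{g-1}R_g(p^2)$.
\end{proof}

\begin{example}
For $p=3$ we have $\chi=(1,-1,1)^t$ and
\[
K=\begin{pmatrix}5&3&1\\3&9&3\\1&3&5\end{pmatrix},\qquad
T=\begin{pmatrix}3&1&1\\1&5&1\\1&1&3\end{pmatrix}.
\]
The eigenvalues of $T$ are $6$, $2$ and $3$, so $\deg(V)=6^{g-1}+2^{g-1}+3^{g-1}$.
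In genus 2 this is $11=(3^3+2\cdot3)/3$.
In genus 3 it is $49$, which agrees with the direct count in \cite[Example 9]{Zhang}.
\end{example}

\end{document}
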